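\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\En}{\mathcal E}
\newcommand{\Res}{\mathcal R}
\newcommand{\ex}{{\rm e}}
\newcommand{\dd}{{\rm d}}
\newcommand{\ii}{{\rm i}}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[A hexatic phase]{A hexatic phase for identical particles with Delaunay interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Delaunay tessellation, Gibbs measures, hexatic phase, Kosterlitz--Thouless transition, spanning trees, coarse graining, multi-body interaction}

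\begin{abstract}
We prove that identical, unmarked point particles in the plane can form a hexatic phase under a stable, finite range interaction that is invariant under all Euclidean isometries. For every Frank constant $K>0$ we construct such an interaction, of Delaunay type, together with an isotropic and mixing Gibbs measure. The particles form small molecules whose positions decorrelate exponentially fast, while the bond-orientational correlation at distance $r$ lies between two constant multiples of $r^{-18/(\pi K)}$. This is the exponent of Halperin and Nelson. The proof rests on a spanning tree representation in which the long range force created by orientational fluctuations cancels exactly. For a second interaction, which is bounded and so forbids no configuration, we prove a transition from exponential to algebraic decay of bond-orientational correlations. Both interactions are multi-body and are designed for the purpose.
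\end{abstract}
\maketitle

\section{Introduction}

The best understood phase transitions in the continuum are those of particles that carry a type. For continuum Potts models they were established by Georgii and H\"aggstr\"om \cite{GH96}. Adams and Eyers \cite{AE16} treated type interactions along the edges and triangles of the Delaunay tessellation, using the existence theory of \cite{DDG12}; see also \cite{AH21}. In these systems a finite symmetry of the marks is broken. As the harder goal for geometry-dependent interactions, \cite{AE16} points to order in the positions themselves, where the symmetry is the continuous group of rotations.

In the plane two kinds of such order are predicted \cite{KT73,HN78,NH79}. In a \emph{solid} the directions of the bonds between neighbouring particles have long range order. In a \emph{hexatic} the positions have only short range correlations, as in a liquid, but the correlation of the bond-orientational order parameter $\ex^{6\ii\theta}$ decays like $r^{-18/(\pi K)}$. Here $K$ is the Frank constant in units of the temperature. Hexatic phases are observed in colloids \cite{ZLM99} and in simulations of hard discs \cite{BK11}.

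Orientational order of the solid type has been proved for models built around a triangular lattice \cite{MR09,HMR14}. Algebraic decay is known for systems of \emph{spins}: for the plane rotor on $\Z^2$ by Fr\"ohlich and Spencer \cite{FS81}, for a fluid of particles carrying rotors by Gruber, Tamura and Zagrebnov \cite{GTZ02}, and for rotors on a quenched Poisson--Delaunay graph by Dario and Garban \cite{DG23}. To our knowledge, no system of identical point particles with a Euclidean invariant short range interaction has been shown to have a hexatic phase.

In this paper we give such a system. A proof has to show that the orientations are critical and, at the same time, that the positions are not. These two requirements interfere. When the orientations are integrated out they leave a long range multi-body force on the positions, given in the simplest case by a power of the determinant of a Laplacian, and this force could order the positions. In our first model we remove it. The shapes of the molecules store a second angle and a spanning tree of the Delaunay graph. By Kirchhoff's theorem the sum over trees cancels the determinants of the two angle fields, and by Temperley's bijection \cite{KPW00} the tree can be described by local rules. The law of the positions is then known exactly.

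The ingredients are classical. Cancelling a Gaussian determinant against a fermionic one is the device of Parisi and Sourlas \cite{PS79}; here the trees play the part of the fermions, with positive weights. The conductances on the Delaunay graph are those of Christ, Friedberg and Lee \cite{CFL82}. The positions follow a variant of random sequential adsorption, which we localise as in \cite{Pen01}.

The first model has hard constraints, which in particular exclude disclinations, and so it cannot melt. Our second model has a short, explicit and bounded Hamiltonian, and we show that its orientational correlations change from exponential to algebraic decay. This proof combines coarse graining with Wells' inequality, which we use in the manner of \cite{DG23}.

We conclude with what is not proved. In both models a molecule can be turned in place without disturbing the geometry around it. Pair potentials do not have this property, and we do not obtain a hexatic phase for hard discs or for any other pair potential. For the second model we control the orientations but do not prove decay of the positional correlations.

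\section{Results}

\subsection{Setup}\label{setup}

Let $\Omega$ be the set of locally finite subsets of $\R^2$ with its usual $\sigma$-algebra. Let $\Pi^z$ be the Poisson process of activity $z>0$ and $\Pi^z_\Lambda$ its restriction to $\Lambda$. We write $B(x,r)$ for an open disc and $\Lambda^r$ for the closed $r$-neighbourhood of $\Lambda$. The positive constants $c,C$ may change from line to line.

A \emph{potential} is a measurable function $\varphi(x,\omega)\in\R\cup\{\infty\}$, the energy of the particle $x\in\omega$. We call it \textbf{admissible} if it is invariant under all isometries of $\R^2$, is bounded from below, and has a finite range $\rho$, that is, it depends only on $x$ and $\omega\cap B(x,\rho)$. For bounded $\Lambda$ the Hamiltonian and the Gibbs distribution are
$$
H_\Lambda(\omega)=\sum_{x\in\omega\cap\Lambda^\rho}\varphi(x,\omega),\qquad
\gamma_\Lambda f(\omega)=\frac1{Z_\Lambda(\omega)}\int \big(f\ex^{-H_\Lambda}\big)\big(\zeta\cup(\omega\setminus\Lambda)\big)\,\Pi^z_\Lambda(\dd\zeta).
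$$
The normalisation $Z_\Lambda(\omega)$ is finite. We set $\gamma_\Lambda f(\omega)=0$ when it vanishes.

\begin{definition}
A probability measure $P$ on $\Omega$ is a Gibbs measure if $\E_P[f]=\E_P[\gamma_\Lambda f]$ for all bounded $\Lambda$ and all bounded local functions $f$. It is \textbf{isotropic} if it is invariant under all isometries.
\end{definition}

If $f$ is bounded and local, then so is $\gamma_\Lambda f$. These equations are therefore preserved under \emph{local convergence}, by which we mean convergence of the expectations of all bounded local functions.

\medskip
\noindent\textbf{The Frank model.} The model has one parameter $K>0$, and we put $\kappa=K/36$.

\smallskip
\noindent\emph{Molecules.} A \emph{molecule} of $\omega$ is a triple of particles that spans a triangle with side lengths
$$
\ell_j=10^{-1}+10^{-4}(j-1+s_j),\qquad s_j\in(0,1),\quad j=1,2,3,
$$
such that no other particle is within distance $1/2$ of any of the three. Its \emph{centre} $m$ is its centroid, and $X=X(\omega)$ is the set of all centres. Let $\theta_1,\theta_2,\theta_3$ be the directions of the three sides. The triangle is almost equilateral, so $\sum_j\ex^{6\ii\theta_j}\ne0$. The \emph{bond-orientational order parameter} of the molecule is
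$$
\psi_m=\ex^{\ii h_m}=\sum_j\ex^{6\ii\theta_j}\Big/\Big|\sum_j\ex^{6\ii\theta_j}\Big|,\qquad h_m\in\R/2\pi\Z .
$$

We read three more variables off the side lengths. These are a \emph{time} $t_m=1/s_1-1$, an auxiliary angle $u_m=2\pi s_2$, and a \emph{label} $\lambda_m$. A label is a finite non-empty word with letters $(k,k',o)\in\N_0\times\N_0\times\{1,2,3,4\}$. Its size $|\lambda|$ is the sum of $1+k+k'$ over its letters. Since $\sum_\lambda\ex^{-3|\lambda|}<\infty$, we can fix a partition of $(0,1)$ into intervals $I_\lambda$ with lengths proportional to $\ex^{-3|\lambda|}$. We define $\lambda_m$ by $s_3\in I_{\lambda_m}$.

Describe a triple by its centre, an angle of rotation $\alpha$, its handedness and $s=(s_1,s_2,s_3)$. In these coordinates Lebesgue measure has a density $w(s)$ proportional to $\ell_1\ell_2\ell_3/\text{area}$, which is bounded above and below. Moreover $h_m-6\alpha$ depends only on $s$ and the handedness. Put
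$$
W_m=\log w(s)-2\log(1+t_m)-3|\lambda_m|+C_0 .
$$
For a suitable constant $C_0$, the measure $\ex^{-W}\times\text{Lebesgue}$ on unordered triples has the image
\begin{equation}\label{image}
\dd m\,\dd t\,\dd h\,\dd u\otimes(\text{counting measure on labels}).
\end{equation}

\smallskip
\noindent\emph{Available points.} For $t>0$ let $A_t$ be the union of the discs $B(y,1)$ over all $y$ such that $|y-m|>2$ for every centre $m$ with $t_m<t$. The sets $A_t$ decrease with $t$. Whether $x\in A_t$ depends only on the centres within distance $3$ of $x$ and their times. Let $N(x)$ be the number of centres within distance $2$ of $x$, and put
$$
T(x)=\int_0^\infty\one\{x\in A_t\}\,\dd t,\qquad \Theta_m=\int_{|x-m|\le2}\frac{T(x)}{N(x)}\,\dd x .
$$

\smallskip
\noindent\emph{The Delaunay structure.} Edges and triangles are those of the Delaunay tessellation of $X$. An edge $e$ with dual Voronoi edge $e^*$ has the conductance $c_e=|e^*|/|e|$. The $j$-th letter $(k,k',o)$ of $\lambda_m$ refers to the $j$-th shortest edge $e=mm'$ at $m$. It defines two real \emph{gradients} $g_{mm'}$ and $g'_{mm'}$ by
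\begin{equation}\label{rank}
\begin{aligned}
g_{mm'}&\equiv h_{m'}-h_m \pmod{2\pi},&\qquad \lfloor|g_{mm'}|/\pi\rfloor&=k,\\
g'_{mm'}&\equiv u_{m'}-u_m \pmod{2\pi},&\qquad \lfloor|g'_{mm'}|/\pi\rfloor&=k'.
\end{aligned}
\end{equation}
For $\delta\notin\pi\Z$ the map $g\mapsto\lfloor|g|/\pi\rfloor$ is a bijection from $\delta+2\pi\Z$ to $\N_0$, so the gradients are well defined outside a null set. The letter also names an \emph{owner} of $e$. For $o=1,2,3,4$ this is, in turn, $m$, $m'$, the adjacent triangle with the smaller circumradius, and the other adjacent triangle.

A centre $m$ is \textbf{regular} if the following hold.
\begin{enumerate}
\item[(R1)] The centres in $B(m,10)$ are more than $1$ apart, and the Voronoi cell of each lies within distance $2$ of it. The molecules with centres in $B(m,20)$ are \emph{generic}: no three centres are collinear, there are no ties among their distances or among their circumradii, and no difference of their $h$'s or of their $u$'s lies in $\pi\Z$.
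\item[(R2)] $m\in A_{t_m}$.
\item[(R3)] The labels of $m$ and of its neighbours have one letter for each incident edge. For every side of a triangle at $m$, the two endpoints name the same owner and define opposite gradients.
\item[(R4)] Both $g$ and $g'$ sum to zero around every triangle at $m$.
\item[(R5)] The centre $m$ owns exactly one edge, denoted by $e(m)$. Every triangle at $m$ owns exactly one edge.
\end{enumerate}

By (R4), on a triangle $\tau$ at $m$ the numbers $g$ are the increments of an affine function $f$. We put
\begin{equation}\label{cot}
\En_\tau(g)=\int_\tau|\nabla f|^2=\frac12\sum_{e\subset\tau}\cot(\alpha_{e,\tau})\,g_e^2,
\end{equation}
where $\alpha_{e,\tau}$ is the angle opposite to $e$. The two coefficients that an edge receives from its two triangles add up to $c_e$. The potential of the Frank model is
\begin{equation}\label{frank}
\varphi(x,\omega)=\frac13\big(W_m+\Theta_m-\log c_{e(m)}\big)+\frac{\kappa}{18}\sum_{\tau\ni m}\big(\En_\tau(g)+\En_\tau(g')\big)
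\end{equation}
if $x$ belongs to a molecule with a regular centre $m$, and $\varphi(x,\omega)=\infty$ otherwise. The first term is a background potential which does not depend on $K$. Summed over the particles, the terms containing $g$ give the Frank energy $\frac K2\int|\nabla\theta|^2$ of the linearly interpolated bond angle $\theta=h/6$.

\medskip
\noindent\textbf{The bond model.} The parameters are a range $R\ge3$, a coupling $J>0$ and a binding energy $\mu\in\R$. We put $b=J/R^2$.

A \emph{bond} is a pair of particles at distance less than $1$. A bond with midpoint $m$ is \emph{free} if $B(m,2)$ contains no third particle and $B(m,3)$ contains the midpoint of no other bond. Free bonds are Delaunay edges of $\omega$. The set $F=F(\omega)$ of their midpoints is $3$-separated. For a free bond with midpoint $m$ and direction $\theta$ we write $\psi_m=\ex^{\ii h_m}=\ex^{6\ii\theta}$. The formal Hamiltonian is
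\begin{equation}\label{bond}
-\mu\,\#F+U_F(h),\qquad U_F(h)=b\sum_{\{m,m'\}\subset F,\ |m-m'|\le R}\big(1-\cos(h_m-h_{m'})\big).
\end{equation}
We obtain $\varphi$ by sharing each term equally among the two or four particles involved. The orientational correlation function of a measure $P$ is
$$
G_P(x,y)=\E_P\big[S(x)\overline{S(y)}\big],\qquad S(x)=\sum_{m\in F\cap B(x,R)}\psi_m .
$$

\subsection{Results and remarks}

\begin{proposition}[\textbf{Admissibility}]\label{adm}
Both potentials are admissible. The potential of the bond model is bounded, and it has Gibbs measures for all values of the parameters.
\end{proposition}

Our main result is the following.

\begin{theorem}[\textbf{Hexatic phase - Frank model}]\label{thmA}
For every $K>0$ the Frank model at activity $z=(K/72\pi)^{1/3}$ has a Gibbs measure $P$ with the following properties.
\begin{enumerate}
\item[(a)] $P$ is isotropic, and it is mixing under translations. Almost surely every particle belongs to a molecule.
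\item[(b)] Positional correlations decay exponentially. Let $f_1,f_2$ be functions, bounded by $1$, of the centres in two sets of diameter at most $L$ at distance $r$ from each other. Then
$$
|{\rm Cov}_P(f_1,f_2)|\le C(1+L)^2\ex^{-cr}
$$
with universal constants. The law of the centres does not depend on $K$.
\item[(c)] Orientational correlations decay algebraically. There are constants $c_K,C_K>0$ such that almost surely, for all distinct $m,m'\in X$,
$$
c_K\,|m-m'|^{-18/(\pi K)}\le\E_P\big[\psi_m\overline{\psi_{m'}}\,\big|\,X\big]\le C_K\,|m-m'|^{-18/(\pi K)} .
$$
\end{enumerate}
\end{theorem}

\begin{remark}[\textbf{No hidden order}]
A solid can be made isotropic by averaging over rotations, but the average is not mixing. Part (a) therefore rules out orientational long range order for every bounded local observable, and not only for $\psi$.
\end{remark}

\begin{remark}[\textbf{Hard constraints}]
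The potential \eqref{frank} is non-hereditary, as is usual for Delaunay models with hard constraints \cite{DDG12}. We do not claim that $P$ is its only Gibbs measure. Condition (R4) forbids disclinations of $\psi$. This is why the phase persists below $K=72/\pi$, the value at which disclinations are predicted to unbind \cite{NH79}.
\end{remark}

In the bond model disclinations have finite energy, and the algebraic decay is lost at small coupling.

\begin{theorem}[\textbf{Phase transition - Bond model}]\label{thmB}
Let $z>0$. The following bounds hold whenever $r=|x-y|\ge3R$, with constants $c',C'>0$ that depend only on the parameters and on $\eta$.
\begin{enumerate}
\item[(a)] If $J<1/2$, every Gibbs measure satisfies $|G_P(x,y)|\le C'(2J)^{r/R}$.
\item[(b)] For all $J$, every Gibbs measure satisfies $|G_P(x,y)|\le C'r^{-c/(1+JR^2)}$, where $c>0$ is universal.
\item[(c)] There is $J_0=J_0(z)$ such that for all $J\ge J_0$ and $\eta>0$ there is $R_0=R_0(z,J,\eta)$ with the following property. For $R\ge R_0$ and $\mu\ge\frac12\log J$ there is an isotropic Gibbs measure with $G_P(x,y)\ge c'r^{-\eta}$.
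\end{enumerate}
\end{theorem}

Thus, for suitable fixed $z,\mu,R$, the decay changes from exponential to algebraic as $J$ increases, and $\psi$ never acquires long range order. This is the Berezinskii--Kosterlitz--Thouless transition in the sense of \cite{FS81}, for the rotations of physical space.

The paper is organised as follows. Section~\ref{tree} introduces the spanning tree representation of the Frank model. Section~\ref{coarse} contains the coarse graining for the bond model. The theorems are proved in Section~\ref{proofs}.

\section{Spanning tree representation}\label{tree}

We build a measure in finite volume from three components, and then show that it is a Gibbs distribution away from the boundary. Let $D_n=B(0,n)$.

\medskip
\noindent The \emph{adsorption mechanism} produces the centres and their times. Take a Poisson process of unit intensity on $\R^2\times(0,\infty)$, which we call the rain. A rain point $(x,t)$ is accepted, as a centre $x$ with time $t$, if and only if $x\in A_t$. Here $A_t$ is computed from the points accepted before time $t$.

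A \emph{chain} is a sequence of rain points with decreasing times and with spatial steps of length at most $3$. For a unit disc $B$, the expected number of chains with $k$ steps that start in $B\times(0,t]$ is at most
\begin{equation}\label{chain}
\pi t\,(9\pi t)^k/k!.
\end{equation}
Hence almost surely only finitely many chains start at any rain point, and the recursion is well defined. Let $X$ be the accepted set. Let $X_n$ be the accepted set when only the rain over $D_n$ is used.

Accepted centres are more than $1$ apart. Every point of $\R^2$ is within distance $2$ of $X$, since otherwise an open set would stay available for ever. In the same way every point of $D_n$ is within distance $2$ of $X_n$.

\begin{lemma}[\textbf{Localisation}]\label{loc}
Let $B$ be a unit disc and $r\ge3$. There is an event of probability at least $1-C\ex^{-cr}$, depending only on the rain over $B^r$, on which the accepted points in $B$ are determined by the rain over $B^r$.
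\end{lemma}

\begin{proof}
Put $k=\lfloor r/3\rfloor$ and $t=k/100$, and tile the plane by squares of side $1/2$. We ask that every square meeting $B^1$ receives a rain point before time $t$, and that no chain with $k$ steps starts in $B\times(0,t]$. Since $9\pi\ex<100$, the bound on the probability follows from \eqref{chain}.

Suppose that $x\in B\cap A_s$ for some $s>t$. Then some $y\in B^1$ is at distance more than $2$ from all centres accepted before time $s$. The first rain point in the square of $y$ is within distance less than $1$ of $y$, so it was accepted. This is a contradiction. Hence nothing is accepted in $B$ after time $t$. The fate of the earlier rain points in $B$ is decided along chains with fewer than $k$ steps.
\end{proof}

In particular, almost surely $X_n$ and $X$ agree on any given bounded set for all large $n$, and so do their times.

\medskip
\noindent The \emph{angle mechanism}. Consider the Delaunay graph of $X_n$. Give an edge the conductance $c_e=|e^*|/|e|$ if it has an endpoint in $D_{n-10}$, and $c_e=1$ otherwise. Write $\En(f)=\sum_ec_e(\nabla_ef)^2$. Let $h$ and $u$ be independent, each with density proportional to $\ex^{-\kappa\En/2}$ on $\R^{X_n}/2\pi\Z\one$. So each is a Gaussian free field plus a uniform angle. Their values modulo $2\pi$ are the variables $h_m$ and $u_m$, and their increments are the gradients $g$ and $g'$.

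\medskip
\noindent The \emph{tree drawing mechanism}. Independently, draw a spanning tree with probability $\prod_ec_e/\mathcal T$. The product is over the edges of the tree, and $\mathcal T=\mathcal T(X_n)$ is the normalisation. Root the tree at the centre farthest from the origin, which lies on the outer face. The duals of the remaining edges form a spanning tree of the dual graph, which we root at the outer face. An edge of the tree is owned by its endpoint farther from the root. Any other edge is owned by the adjacent triangle that is farther from the outer face in the dual tree. On the convex hull we use $o=3$ for the only adjacent triangle.

By Temperley's bijection \cite{KPW00}, the spanning trees correspond in this way one to one with the assignments of owners in which the root owns no edge, and every other vertex and every triangle owns exactly one.

\medskip
The gradients and the owners determine the labels through \eqref{rank}. Finally, we replace each centre by a molecule with the given data $(m,t,h,u,\lambda)$, according to the disintegration of \eqref{image}. Thus $s_3$ is uniform in $I_\lambda$, the handedness is fair, and $\alpha$ is uniform among its six possible values. Let $P_n$ be the law of the resulting unmarked configuration.

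\begin{proposition}\label{DLR}
Let $z^3=\kappa/2\pi$ and $\Lambda^{100}\subset D_n$. Then $\E_{P_n}[f]=\E_{P_n}[\gamma_\Lambda f]$ for all bounded $f$, where $\gamma_\Lambda$ is the Gibbs distribution of the Frank model with $\rho=25$.
\end{proposition}

\begin{proof}
We compute the density $p_n$ of $P_n$ with respect to $\sum_k\dd x_1\cdots\dd x_k/k!$. Let $M$ be the number of centres. Centres are born at unit rate on $A_t\cap D_n$, so the centres and their times have the density
$$
\prod_m\one\{m\in A_{t_m}\cap D_n\}\;\exp\Big(-\int_{D_n}T(x)\,\dd x\Big).
$$
By Kirchhoff's matrix-tree theorem, $h$ has the conditional density
$$
(2\pi)^{-1}(\kappa/2\pi)^{(M-1)/2}\,\mathcal T^{1/2}\,\ex^{-\kappa\En(h)/2},
$$
and the same holds for $u$. An element of $\R^{X_n}/2\pi\Z\one$ is the same as a family of angles together with lifts of their increments that sum to zero around all triangles. This identification takes Lebesgue measure to Lebesgue measure on the angles times counting measure on the lifts.

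The two fields together contribute the factor $\mathcal T$, and the tree contributes $1/\mathcal T$. These cancel. By \eqref{image}, for a generic union of molecules with centres in $D_n$,
\begin{equation}\label{density}
\begin{aligned}
p_n(\omega)={}&\frac{z^{3M}}{2\pi\kappa}\,\chi(\omega)\prod_m\ex^{-W_m}\prod_{m\ne\text{root}}c_{e(m)}\\
&\times\exp\Big(-\int_{D_n}T(x)\,\dd x-\frac\kappa2\sum_ec_e\big(g_e^2+g_e'^2\big)\Big).
\end{aligned}
\end{equation}
Here $\chi$ is the indicator that (R2)--(R5) hold at all centres, except that the root owns no edge. For all other configurations $p_n=0$.

Let $\omega$ and $\omega'$ agree outside $\Lambda$, and let $p_n(\omega)>0$. Non-generic configurations form a null set, which we ignore. It suffices to show that $H_\Lambda(\omega)<\infty$ and
\begin{equation}\label{ratio}
p_n(\omega')=p_n(\omega)\,z^{\#\omega'-\#\omega}\,\ex^{H_\Lambda(\omega)-H_\Lambda(\omega')}.
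\end{equation}
Whenever $p_n>0$, the centres are more than $1$ apart by (R2). They come within distance $2$ of every point of $D_n$, because $T$ is integrable. Hence all centres in $D_{n-50}$ are regular and $H_\Lambda<\infty$. This also proves \eqref{ratio} when $H_\Lambda(\omega')=\infty$.

Now let $H_\Lambda(\omega')<\infty$. Then $\omega'$ is a union of molecules, and only molecules with centres in $\Lambda^1$ have changed. No hole has appeared in $D_n$. Otherwise some point of $\Lambda^3$ would be at a distance in $(2,3)$ from its nearest centre, and that centre would violate (R1). So for both configurations every empty disc that meets $\Lambda^1$ has radius at most $2$, and the two tessellations agree outside $\Lambda^5$.

It follows that every constraint and every local factor of \eqref{density} that differs between $\omega$ and $\omega'$ is located in $\Lambda^{15}$. The constraints there are imposed by the finiteness of $H_\Lambda$. The factors there occur in $\ex^{-H_\Lambda}$ with total exponent one. For the integral of $T$ this follows from the definition of $\Theta_m$, and for the gradients it follows from \eqref{cot}. This proves \eqref{ratio}.
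\end{proof}

\section{Coarse graining}\label{coarse}

This section concerns the bond model. Constants may depend on $z$ but not on $J$, $R$ or $\mu$. We use Ginibre's inequalities \cite{Gin70}. They say that for plane rotors with nonnegative pair couplings, the expectation of $\cos(\sum_mk_mh_m)$, with $k_m\in\Z$, is nonnegative and is nondecreasing in every coupling.

\begin{lemma}[\textbf{Rotors}]\label{rotor}
Let $\Delta$ be bounded. Rotating the free bonds with midpoints in $\Delta$ about their midpoints does not change $F$. Under $\Pi^z$, given the configuration up to these rotations, the directions of these bonds are independent and uniform.
\end{lemma}

\begin{proof}
The particles of a free bond with midpoint $m$ stay in $B(m,1/2)$. They remain at distance more than $1$ from all other particles, so the bonds and their midpoints do not change. They also remain outside $B(m',2)$ for every other midpoint $m'$ of a bond, so no bond gains or loses its freedom.

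Now fix a large window, the number of particles in it, and the pairs of indices that form the free bonds with midpoints in $\Delta$. The corresponding set of configurations is invariant under rotating each of these pairs, and so is Lebesgue measure.
\end{proof}

Consequently, under any Gibbs measure and the same conditioning, $(h_m)_{m\in F\cap\Delta}$ is a system of plane rotors with energy $U_F$, in which the angles outside $\Delta$ are fixed.

Tile the plane by square \emph{cells} of side $R/3$. Let $\Lambda_L$ be the central block of $(2L+1)^2$ cells, and put $F_L=F\cap\Lambda_L$. Let $Q_L$ be the probability measure proportional to $\exp(\mu\,\#F_L-U_{F_L})\,\Pi^z$.

\begin{proposition}\label{lower}
Under the assumptions of Theorem~\ref{thmB}(c), for $|x-y|\ge3R$,
$$
\liminf_{L\to\infty}{\rm Re}\,G_{Q_L}(x,y)\ge c'|x-y|^{-\eta}.
$$
\end{proposition}

\noindent\textbf{Proof of Proposition~\ref{lower}:} We may assume $J\ge1$. For a finite set $F$ put
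$$
Z(F)=\ex^{\mu\#F}\int\ex^{-U_F(h)}\prod_{m\in F}\frac{\dd h_m}{2\pi}.
$$
By Lemma~\ref{rotor}, the set $F$ has the same law under $Q_L$ as under the probability measure $\overline Q_L$ proportional to $Z(F_L)\,\Pi^z$. Under $Q_L$, given $F$, the angles on $F_L$ are plane rotors with energy $U_{F_L}$.

\medskip
\noindent\textbf{Step 1: The cost of inserting bonds.}

\begin{lemma}\label{equi}
If $F$ consists of $j$ points of one cell, then its rotor model satisfies $\langle U_F\rangle\le Cj$.
\end{lemma}

\begin{proof}
All pairs in $F$ interact. Put $V_o=b\sum_{m\in F}(1-\cos(h_m-h_o))$, so that $U_F=\frac12\sum_oV_o$. The inequality
\begin{equation}\label{tri}
1-\cos(\alpha+\alpha')\le2(1-\cos\alpha)+2(1-\cos\alpha')
\end{equation}
gives $U_F\le2jV_o$. Let $I(a)=\int\ex^{-a(1-\cos\alpha)}\dd\alpha/2\pi$, which is of order $(1+a)^{-1/2}$. With normalised integrals, H\"older's inequality and the last bound give
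$$
\int\ex^{-U_F/2}\le\int\ex^{-jV_o/4}=I(bj/4)^{j-1},\qquad\int\ex^{-U_F}\ge I(2bj)^{j-1}.
$$
Hence $\ex^{\langle U_F\rangle/2}\le\langle\ex^{U_F/2}\rangle\le C^j$.
\end{proof}

\begin{lemma}\label{insert}
Let $\mu\ge\frac12\log J$. Let $\xi$ consist of $k\ge1$ points of one cell, disjoint from $F$, and suppose that $F\cup\xi$ is $3$-separated. Then $Z(F\cup\xi)\ge c^kJ^{-41}Z(F)$.
\end{lemma}

\begin{proof}
The ratio equals $\ex^{\mu k}\langle\ex^{-U'}\rangle$. Here $U'$ collects the terms that involve $\xi$, and the expectation refers to the rotors on $F$ and to independent uniform angles on $\xi$. The function $\ex^{-U'}$ is a positive combination of cosines. By Ginibre's inequalities the expectation can only decrease if we delete all couplings in $F$ between different cells, and we do so.

Let $F_1,F_2,\dots$ be the non-empty parts of $F$ in the at most $81$ cells within reach of $\xi$, and pick $o_i\in F_i$. Consider the event that all angles on $\xi$ and all $h_{o_i}$ lie in $[-J^{-1/2},J^{-1/2}]$. It has probability at least $(\pi\sqrt J)^{-k-81}$, and it is independent of the angle differences inside the sets $F_i$. These cells contain at most $CR^2$ points. So on this event \eqref{tri} gives
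$$
U'\le Ck+2k\sum_iV_{o_i},
$$
where $V_{o_i}$ is taken within $F_i$. By symmetry and Lemma~\ref{equi}, $\langle V_{o_i}\rangle\le C$. Jensen's inequality and $\ex^{\mu k}\ge J^{k/2}$ complete the proof.
\end{proof}

\noindent\textbf{Step 2: Good cells.}

Let $\Delta^\circ$ be the set of points of a cell $\Delta$ at distance at least $5$ from its complement. The set $F\cap\Delta^\circ$ is determined by $\omega\cap\Delta$. Call $\Delta$ \emph{good} if $\#(F\cap\Delta^\circ)\ge n$, where $n=\lfloor\varepsilon R^2\rfloor$.

\begin{lemma}\label{good}
There is $\varepsilon=\varepsilon(z)>0$ such that, for $R\ge R_1(z,J)$, $\mu\ge\frac12\log J$ and every cell $\Delta\subset\Lambda_L$,
$$
\overline Q_L\big(\Delta\text{ is not good}\,\big|\,\omega\setminus\Delta\big)\le\ex^{-n}.
$$
\end{lemma}

\begin{proof}
All probabilities below are conditional on $\omega\setminus\Delta$. Fix $M\ge cR^2$ disjoint discs of radius $10$ in $\Delta^\circ$. The \emph{core} of such a disc is the concentric disc of radius $4$. The disc is \emph{planted} if its core contains exactly two particles, both within distance $1/4$ of the centre. These two particles then form a free bond. Under $\Pi^z$ the discs are planted independently, with a probability $p=p(z)>0$.

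Let $S$ be a set of $n$ discs. Let $\mathcal B_S$ be the event that $\Delta$ is not good and that no disc of $S$ meets $F$. Let $\mathcal C_S$ be the event that all discs of $S$ are planted and that at most $2n$ discs are planted in total.

Take $\omega\in\mathcal B_S$ and replace the contents of the cores of $S$ by any planted patterns. This changes $F$ only inside the discs of $S$. So it removes no point of $F$ and adds between $n$ and $Cn$ points. The new configuration lies in $\mathcal C_S$. We apply Lemma~\ref{insert} and integrate over the old and the new contents of the cores. This gives
$$
\overline Q_L(\mathcal B_S)\le(C/p)^nJ^{41}\,\overline Q_L(\mathcal C_S).
$$
If $\Delta$ is not good, at least $\binom{M-n}n\ge((M-n)/n)^n$ of the events $\mathcal B_S$ occur. No configuration lies in more than $4^n$ of the events $\mathcal C_S$. Summing over $S$, we bound the probability in the lemma by
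$$
J^{41}\Big(\frac{4Cn}{p(M-n)}\Big)^n .
$$
This is at most $J^{41}\ex^{-2n}$ for small $\varepsilon$, and at most $\ex^{-n}$ for large $R$.
\end{proof}

Hence the good cells in $\Lambda_L$ stochastically dominate site percolation with parameter $1-\ex^{-n}$.

\medskip
\noindent\textbf{Step 3: Comparison with the lattice rotor.}

Fix $F$. Keep $n$ points in each good cell, and keep only their couplings within cells and between adjacent good cells. All these pairs are at distance less than $R$. By Ginibre's inequalities the correlations can only decrease, and all terms dropped from ${\rm Re}\,S(x)\overline{S(y)}$ have nonnegative expectation.

Write the sum of the $\psi_m$ kept in $\Delta$ as $r_\Delta\ex^{\ii\alpha_\Delta}$. Adjacent cells interact through $b\,r_\Delta r_{\Delta'}\cos(\alpha_\Delta-\alpha_{\Delta'})$. For an isolated cell, $\alpha_\Delta$ is uniform and independent of $r_\Delta$, and the energy is $\frac b2(n^2-r_\Delta^2)$. So Lemma~\ref{equi} gives
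$$
\langle r_\Delta^2\rangle\ge n^2\big(1-C/(bn)\big).
$$
We have $bn\ge\varepsilon J/2$. Choose $J_0(z)$ so large that $bn\ge2$ and $\langle r_\Delta^2\rangle\ge5n^2/8$. Since $r_\Delta\le n$, it follows that $r_\Delta\ge n/2$ with probability at least $1/2$.

We apply Wells' inequality (Lemma~\ref{wells}) with $a=n/4$, and then lower the resulting coupling $bn^2/16$ to $n/8$. Let $\Delta\ni x$ and $\Delta'\ni y$ be cells, and let $\sigma$ be the indicator of the good cells. For large $L$ we obtain
\begin{equation}\label{site}
{\rm Re}\,G_{Q_L}(x,y)\ge\frac{n^2}{16}\,\E\big[\sigma_\Delta\sigma_{\Delta'}\langle\cos(\alpha_\Delta-\alpha_{\Delta'})\rangle_\sigma\big].
\end{equation}
Here $\langle\cdot\rangle_\sigma$ is the nearest neighbour rotor model on $\{\sigma=1\}$ with coupling $n/8$. The expression in square brackets is increasing in $\sigma$.

We now argue as in \cite{DG23}. Consider the model of Lemma~\ref{wells} on the cells of $\Lambda_L$, with $\beta=n/8$ and with $\nu$ uniform on $\{0,1\}$. Given all other variables, a radius equals $0$ with probability at least $(1+\ex^{n/2})^{-1}\ge\ex^{-n}$. By Lemma~\ref{good} these radii are stochastically dominated by $\sigma$. Lemma~\ref{wells} with $a=1/2$ then bounds the right side of \eqref{site} from below by
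$$
\frac{n^2}{64}\,\langle\cos(\alpha_\Delta-\alpha_{\Delta'})\rangle_{L,\,n/32}.
$$
This is the correlation of the plane rotor on $\{-L,\dots,L\}^2$ with free boundary condition and coupling $n/32$.

By the theorem of Fr\"ohlich and Spencer \cite{FS81}, for every $\eta>0$ and all sufficiently large couplings, the limit of this correlation as $L\to\infty$ is at least a constant times the distance to the power $-\eta$. Since $n\to\infty$ as $R\to\infty$, the proposition follows.\qed

\section{Proofs}\label{proofs}

\subsection{Admissibility}\label{admproof}

We prove Proposition~\ref{adm}. In the Frank model, isometries preserve side lengths and act on $h$ by $h\mapsto\pm h+\text{const}$. By \eqref{rank} they act on $g$ by a sign. So \eqref{frank} is invariant. Its range is at most $25$, since whether a Voronoi cell lies within distance $2$ of its centre is decided by the centres within distance $5$.

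Let $m$ be regular. The triangles at $m$ have sides in $(1,4]$ and circumradius at most $2$. So their angles are bounded below, the degree of $m$ is bounded, and $c_{e(m)}\le4$. By (R2) there is a unit disc in $B(m,2)$ on which $T\ge t_m$. Also $N\le25$ there, so $\Theta_m\ge\pi t_m/25$. Finally,
$$
\sum_{\tau\ni m}\big(\En_\tau(g)+\En_\tau(g')\big)\ge c\sum_{e\ni m}\big(g_e^2+g_e'^2\big)\ge c|\lambda_m|^2-C .
$$
Since $W_m\ge-C-2\log(1+t_m)-3|\lambda_m|$, the potential is bounded from below.

The potential of the bond model is invariant and has finite range. It is bounded because $F$ is $3$-separated. For the same reason, changing $\omega$ in a bounded window $\Lambda$ changes the energy by at most a constant. Hence the marginals in $\Lambda$ of all $Q_L$, and of all Gibbs measures, have densities with respect to $\Pi^z_\Lambda$ that are bounded by a constant. By weak$^*$ compactness and a diagonal argument, any sequence of these measures has a locally convergent subsequence. The measure $Q_L$ satisfies the Gibbs equation in $\Lambda$ for large $L$, so every limit point of $(Q_L)$ is a Gibbs measure.\qed

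\subsection{The Delaunay network}

Let $X$ be the infinite set of centres from Section~\ref{tree}. We give its Delaunay graph the conductances $c_e$ and its Voronoi graph the conductances $1/c_e$. We refer to \cite{LP16} for the standard facts on electrical networks. Let $\Res(m,m')$ denote the effective resistance in the Delaunay network.

\begin{lemma}[\textbf{Resistances}]\label{res}
Both networks are recurrent. There is a universal constant $C$ such that, for all distinct $m,m'\in X$,
$$
\Big|\Res(m,m')-\frac1\pi\log|m-m'|\Big|\le C .
$$
\end{lemma}

\begin{proof}
Restrict a Lipschitz function $f$ on $\R^2$ to the vertices of either network. Its energy is at most $\sum_e|e||e^*|\sup_{e\cup e^*}|\nabla f|^2$, and $|e|,|e^*|\le4$. For $f(y)=(1-\log_+|y|/\log L)_+$ this is $O(1/\log L)$. So both networks are recurrent. In particular the free and the wired effective resistances agree.

Put $r=|m-m'|$, and let $d(y)=1+{\rm dist}(y,\{m,m'\})$. Consider
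$$
f(y)=\log_+|y-m'|-\log_+|y-m| .
$$
Outside the unit discs about $m$ and $m'$ we have $|\nabla f(y)|=r/(|y-m||y-m'|)\le C/d$ and $|\nabla^2f|\le C/d^2$. Hence $\int|\nabla f|^2=4\pi\log r+O(1)$.

By \eqref{cot}, $\En(f)$ is the Dirichlet integral of the piecewise affine interpolation $\hat f$. The angles of the triangles are bounded below, so $|\nabla\hat f-\nabla f|\le C/d^2$. As $d^{-3}$ is integrable, uniformly in $r$,
\begin{equation}\label{energy}
\En(f)=4\pi\log r+O(1).
\end{equation}
Since $f(m)-f(m')=2\log r$, Dirichlet's principle gives
$$
\Res(m,m')\ge\frac{(2\log r)^2}{\En(f)}\ge\frac1\pi\log r-C .
$$

For the upper bound, let $i_e$ be the flux through $e^*$, in the direction of $e$, of the vector field
$$
\frac1{2\pi}\Big(\frac{y-m}{|y-m|^2}-\frac{y-m'}{|y-m'|^2}\Big).
$$
By Gauss' theorem on each Voronoi cell, $i$ is a unit flow from $m$ to $m'$. The field equals $-\nabla f/2\pi$ outside the two unit discs. It is bounded on the Voronoi edges, because these stay at distance at least $1/2$ from the centres. As $e^*$ is orthogonal to $e$,
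$$
i_e=c_e\Big(-\frac{\nabla_ef}{2\pi}+O(d^{-2})\Big),
$$
with $d$ evaluated at an endpoint of $e$. Thomson's principle, the bound $c_e\le4$ and \eqref{energy} give
$$
\Res(m,m')\le\sum_e\frac{i_e^2}{c_e}=\frac{\En(f)}{4\pi^2}+O(1)=\frac1\pi\log r+O(1).\qedhere
$$
\end{proof}

We use the following facts from \cite{BLPS01}. On a recurrent network the free and the wired spanning forests coincide and consist of a single tree. The law of this tree has a trivial tail. For a planar network, the duals of the edges outside the free forest form the wired forest of the dual network.

By Lemma~\ref{res}, the weighted spanning tree of $X$ and its dual are therefore both connected. A doubly infinite path in one of them would disconnect the other. So both have exactly one end, and deleting an edge from either leaves exactly one finite component.

\subsection{The hexatic phase}

We prove Theorem~\ref{thmA}. Note that $z^3=K/72\pi=\kappa/2\pi$.

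\medskip
\noindent\emph{The measure.} Given $X$, take three independent objects. Two are fields $h$ and $u$. Each has centred Gaussian increments with variances $\Res(m,m')/\kappa$, and an independent uniform angle at one vertex; the choice of this vertex does not affect the law. The third object is the weighted spanning tree. An edge is owned by the adjacent vertex or triangle which lies in the finite component cut off by that edge, in the tree or in the dual tree. We then insert molecules as in Section~\ref{tree}, and call the resulting law $P$. Every step commutes in law with isometries, so $P$ is isotropic.

\medskip
\noindent\emph{The Gibbs property.} By Proposition~\ref{DLR} it suffices to show that $P_n\to P$ locally. Condition on the rain. By Lemma~\ref{loc} the networks of $X_n$ and $X$ agree on discs whose radii tend to infinity. By Rayleigh monotonicity, a resistance in $X_n$ lies between the wired and the free resistance on such a disc. So it converges to the resistance in $X$.

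The resistances determine the covariances of the increments of $h$ and $u$. On a finite set of vertices the limiting Gaussian law is non-degenerate, so the angles and the gradients converge there in total variation. By the transfer current theorem \cite{LP16}, the resistances also determine the law of the tree on any finite set of edges. So this law converges too.

It remains to treat the owners. The event that a given edge cuts off a given finite component depends on finitely many edges. On this event the owner is the same in $X$ as in $X_n$ for large $n$. These events exhaust the limiting probability, because both trees have one end. Hence the owners converge jointly with the tree, and $P_n\to P$.

\medskip
\noindent\emph{Part (b).} Cover the two sets by $C(1+L)^2$ unit discs, and apply Lemma~\ref{loc} to each with $r/4$ in place of $r$. For large $r$, outside an event of probability $C(1+L)^2\ex^{-cr}$, the functions $f_1$ and $f_2$ agree with bounded functions of the rain over two disjoint sets. These are independent, and the bound follows. The adsorption mechanism does not involve $K$.

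\medskip
\noindent\emph{Part (c).} Given $X$, the increment of $h$ from $m$ to $m'$ is Gaussian. Therefore
$$
\E_P\big[\psi_m\overline{\psi_{m'}}\,\big|\,X\big]=\exp\Big(-\frac{\Res(m,m')}{2\kappa}\Big).
$$
The claim follows from Lemma~\ref{res} and $1/(2\pi\kappa)=18/(\pi K)$.

\medskip
\noindent\emph{Part (a).} It remains to prove mixing. From now on $X$ includes the times. We first show that, given $X$, the angles and the gradients of $h$ have a trivial tail.

Describe the field by its angle at a vertex $o$ and its gradients. A tail event is unchanged when a finitely supported function $f$ is added to $h$, that is, under the shift by $(f(o),\nabla f)$. By recurrence these gradients $\nabla f$ are dense in the Cameron--Martin space $\mathcal H$. Recurrence also gives finitely supported functions with $f(o)=1$ and arbitrarily small energy. So the shifts are dense in $\R\times\mathcal H$. Shifts act continuously in probability, so the event is almost surely invariant under all of $\R\times\mathcal H$. It therefore does not depend on the uniform angle, and it is trivial by the Cameron--Martin zero-one law.

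The same holds for $u$. The tree has a trivial tail, and so do the independent variables used to insert the molecules. These four families are independent given $X$, so their joint tail is trivial given $X$.

Let $f_1,f_2$ be bounded local functions of $X$ and the four families. Put $\bar f_j=\E[f_j\,|\,X]$, and let $\vartheta_x$ be the translation by $x$. By backward martingale convergence, as $|x|\to\infty$,
$$
\E[f_1\cdot f_2\circ\vartheta_x]=\E[\bar f_1\cdot f_2\circ\vartheta_x]+o(1)=\E[\bar f_1\cdot\bar f_2\circ\vartheta_x]+o(1).
$$
The last expectation tends to $\E[f_1]\,\E[f_2]$, because $X$ is a factor of the Poisson rain. So the joint process is mixing. The particle configuration is a factor of it, and hence $P$ is mixing.\qed

\subsection{The transition in the bond model}

We prove Theorem~\ref{thmB}. For (a) and (b), condition as in Lemma~\ref{rotor} with $\Delta=B(x,r+5R)$. Fix $m\in F\cap B(x,R)$ and $m'\in F\cap B(y,R)$, and put $s=|m-m'|\ge r-2R\ge R$. There are at most $CR^4$ such pairs, so it suffices to bound $|\langle\psi_m\overline{\psi_{m'}}\rangle|$.

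\medskip
\noindent\emph{Part (a).} Given the angles, declare each interacting pair $\{v,v'\}$ open, independently, with probability $1-\ex^{-b(1+\cos(h_v-h_{v'}))}\le2b$. Given the open pairs, the closed pairs carry a constant weight. So an open cluster inside $\Delta$ can be rotated without changing the law. Hence $|\langle\psi_m\overline{\psi_{m'}}\rangle|$ is at most the probability of an open path from $m$ to distance $s$. Each point has at most $(2R/3+1)^2\le R^2$ neighbours. This probability is therefore at most $(2J)^{s/R}$.

\medskip
\noindent\emph{Part (b).} We use the complex shift $h_v\mapsto h_v+\ii a(v)$ of McBryan and Spencer \cite{MS77}, with
$$
a(v)=\delta\log_+\frac{s}{\max(R,|v-m|)},\qquad 0<\delta\le1 .
$$
This function vanishes at $m'$ and outside $\Delta$. The shift gives
$$
|\langle\psi_m\overline{\psi_{m'}}\rangle|\le\exp\Big(-a(m)+b\sum_{|v-v'|\le R}\big(\cosh(a(v)-a(v'))-1\big)\Big).
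$$
If $v$ is the point of the pair nearer to $m$, then $|a(v)-a(v')|\le\delta R/\max(R,|v-m|)\le1$. As $F$ is $3$-separated, the exponent is at most
$$
-\delta\log(s/R)+CJR^2\delta^2\big(1+\log(s/R)\big).
$$
The choice $\delta=c/(1+JR^2)$ with a small universal $c$ gives the claim.

\medskip
\noindent\emph{Part (c).} By Section~\ref{admproof} and Proposition~\ref{lower}, there is a Gibbs measure with ${\rm Re}\,G_P(x,y)\ge c'|x-y|^{-\eta}$ whenever $|x-y|\ge3R$. The set of such Gibbs measures is closed under isometries, mixtures and local limits. Average one of them over $O(2)$ and over the translations by $B(0,L)$, and take a limit point as $L\to\infty$. This limit is isotropic. Its correlation function is real, because a rotation by $\pi$ exchanges $x$ and $y$ and fixes every $\psi_m$.\qed

\appendix
\section{Wells' inequality}

The following inequality is due to Wells \cite{W77}; see also \cite{DG23}. We include the proof of the form used above.

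\begin{lemma}\label{wells}
Let $a,\beta>0$. Let $\nu$ be a compactly supported probability measure on $[0,\infty)$ with $\nu([2a,\infty))\ge1/2$. On a finite graph, let $\langle\cdot\rangle_\nu$ be the probability measure proportional to
$$
\exp\Big(\beta\sum_{v\sim w}r_vr_w\cos(\alpha_v-\alpha_w)\Big)\prod_v\nu(\dd r_v)\,\dd\alpha_v .
$$
Let $\langle\cdot\rangle$ be the plane rotor with coupling $\beta a^2$ on the same graph. Then for all vertices $x,y$,
$$
\langle r_xr_y\cos(\alpha_x-\alpha_y)\rangle_\nu\ge a^2\langle\cos(\alpha_x-\alpha_y)\rangle .
$$
\end{lemma}

\begin{proof}
Write the difference as an integral over the product of the two systems, with angles $\alpha$ and $\alpha'$. For a pair $v,w$ abbreviate $p=\cos(\alpha_v-\alpha_w)$ and $p'=\cos(\alpha'_v-\alpha'_w)$. Then
\begin{align*}
2(r_vr_wp\pm a^2p')&=(r_vr_w+a^2)(p\pm p')+(r_vr_w-a^2)(p\mp p'),\\
2(r_vr_w\pm a^2)&=(r_v+a)(r_w\pm a)+(r_v-a)(r_w\mp a).
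\end{align*}
Expand the exponential. We obtain a positive combination of products of integrals of two kinds. The angular integrals of products of factors $p\pm p'$ are nonnegative by \cite{Gin70}. The radial integrals are $\int(r+a)^k(r-a)^l\,\nu(\dd r)$, and they are nonnegative for even $l$. For odd $l$ the integrand is at least $(3a)^ka^l$ on $[2a,\infty)$ and at least $-(2a)^ka^l$ elsewhere. So they are nonnegative in this case too.
\end{proof}

\end{document}
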